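\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
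\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\im}{im}

\title{A complete diametric theorem for the sum-rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal linear anticodes in the sum-rank metric have been classified, but in general they are not the largest sets of their diameter. We determine the largest anticodes, with no linearity assumption, in the space of $\ell$-tuples of $m\times n$ matrices over $\F_q$. The result holds for every number of blocks and every diameter, as soon as $q^m$ exceeds a constant that depends only on $n\leq m$. Every largest anticode is a translate of the sum of an optimal linear anticode and a ball. This is the sum-rank counterpart of the Diametric Theorem of Ahlswede and Khachatrian. As an application, we obtain the strongest form of the Code--Anticode Bound and its asymptotic rate.
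\end{abstract}

\section*{Introduction}

The sum-rank metric interpolates between the Hamming metric and the rank metric, and it is used in multishot network coding and in distributed storage. An \emph{anticode} is a set whose pairwise distances are bounded from above. Anticodes are used to define generalized weights. They also bound the size of codes, since the size of a code of minimum distance $D+1$ times the size of an anticode of diameter $D$ is at most the size of the space. The Singleton Bound and the Sphere-Packing Bound are both of this form.

Linear anticodes are well understood. Building on work of Meshulam \cite{Mes85}, Camps Moreno, Gorla, Landolina, Lorenzo Garc\'ia, Mart\'inez-Pe\~nas and Salizzoni \cite{CGL22} proved an Anticode Bound for linear sum-rank metric codes. They showed that the codes attaining it are products of optimal rank-metric anticodes, apart from exceptions in the binary Hamming metric. Byrne, Gluesing-Luerssen and Ravagnani \cite{BGR22} obtained a related classification. They also found parameters for which the largest anticode is neither linear nor a ball. This leaves the question of what the largest anticodes are.

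The answer is known in the two extreme cases. For the Hamming metric it is Kleitman's theorem \cite{Kle66} over the binary alphabet. Over any alphabet it is the Diametric Theorem of Ahlswede and Khachatrian \cite{AK98}, see also Frankl and Tokushige \cite{FT99}. For the rank metric, the existence of MRD codes \cite{Del78} implies that linear anticodes are largest, and the extremal sets were classified by Huang \cite{Hua87} and Tanaka \cite{Tan06}. In the same way, linear anticodes are largest in the sum-rank metric whenever an MSRD code of distance $D+1$ exists, for instance when there are fewer than $q$ blocks \cite{MP18}. This argument cannot apply to long codes, for which nonlinear anticodes are exponentially larger than linear ones.

In this work we solve the problem in $(\F_q^{m\times n})^\ell$, $n\leq m$, for all $\ell$ and all $D<n\ell$, provided that $q^m\geq Q_0(n)$. Theorem~\ref{thm:main} states that every largest anticode of diameter at most $D$ is a translate of a set
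$$\mathcal L+\{X:\srk(X)\leq r\},$$
where $\mathcal L$ is an optimal linear anticode in the sense of \cite{CGL22} with maximum sum-rank $D-2r$. The largest size is therefore the maximum of $\lfloor D/2\rfloor+1$ explicit numbers. For each $n$, only finitely many pairs $(q,m)$ are excluded. In particular the theorem covers square blocks over large fields and tall blocks over every field. We do not treat blocks of different sizes.

The proof in \cite{AK98} rests on shifting, for which we know no analogue for matrices. We first replace each block by an ordered alphabet, using a theorem on pairs of sets of matrices. We then use entropy to show that a largest anticode almost coincides with one of the sets above, and finally we remove the error. Several ingredients have precedents. Tangent spaces are a classical tool for spaces of matrices of bounded rank \cite{EH88}, and our choice of a densest restriction for tall matrices is as in \cite{KZ24}. Our coupling combines Marton's sequential method \cite{Mar86} with Witsenhausen's correlation bound \cite{Wit75}. Entropy was applied to average diameters in \cite{AA94}, and passing from approximate to exact structure is a familiar scheme, see \cite{EKL19}. A complete intersection theorem without shifting was recently proved for permutations in \cite{KKLS26}, by means of spread approximations.

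Section~\ref{sec:prelim} introduces the extremal sets and compares their sizes. Section~\ref{sec:rank} deals with a single block, and Section~\ref{sec:compression} describes the compression. Section~\ref{sec:coupling} contains the counting and coupling lemmas. In Section~\ref{sec:main} we prove the bound and classify the anticodes that attain it. Section~\ref{sec:codes} gives the consequences for codes.

\section{Preliminaries and notation}\label{sec:prelim}

Let $n\leq m$ and $\ell$ be positive integers and let $q$ be a prime power. We write $[s]=\{1,\ldots,s\}$ and
$$Q=q^m,\qquad \MM=(\F_q^{m\times n})^\ell,\qquad \srk(X)=\sum_{i=1}^\ell\rk(X_i).$$
A subset $\A\subseteq\MM$ is a \textbf{$D$-anticode} if $\srk(X-Y)\leq D$ for all $X,Y\in\A$.

\begin{notation}
Throughout the paper, $Q$ is sufficiently large in terms of $n$. The letters $C$ and $c$ denote positive constants that depend only on $n$ and may change from line to line. The symbol $o(\cdot)$ refers to $Q\to\infty$ with $n$ fixed, uniformly in all other parameters. We put
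$$\epsilon=\frac{q^{n-1}}{Q},\qquad \eta=\begin{cases}Q^{-1/(4n)}&\text{if } m\geq 8n^3,\\ q^{-1/2}&\text{otherwise.}\end{cases}$$
Then $1/Q\leq\epsilon\leq\eta^2$ and $\eta\leq Q^{-c}$. Logarithms are natural and $H$ is the Shannon entropy.
\end{notation}

A \textbf{flat of rank $a$} is a coset of the space of all $m\times n$ matrices that vanish on a fixed subspace of codimension $a$ or, if $m=n$, the transpose of such a coset. Thus flats are the cosets of the optimal linear rank-metric anticodes. For a flat $A$, let $\rho_A(X)=\min_{Y\in A}\rk(X-Y)$.

Up to isometry, $A$ consists of the matrices supported on the first $a$ columns, and $\rho_A(X)$ is the rank of the other $n-a$ columns of $X$. Hence, over any field,
\begin{equation}\label{eq:flat}
\max\{\rk(X-Y):\rho_A(Y)\leq r\}=\min\{n,\,a+r+\rho_A(X)\}.
\end{equation}
Over $\F_q$, choosing the first $a$ columns one at a time shows that $\rk(X-Y)=a+\rho_A(X)$ for all but a fraction $2\epsilon$ of the matrices $Y\in A$.

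The number of $m\times w$ matrices of rank $\rho\leq w\leq n$ is $\nu_w(\rho)=\binom{w}{\rho}_q\prod_{j<\rho}(Q-q^j)$. It is within a factor $4$ of $q^{\rho(m+w-\rho)}$. Let $b(a,r)$ be the number of matrices $X$ with $\rho_A(X)\leq r$. For $0\leq r\leq n-a$ we have $b(a,r)\geq Q^{a+r}$, and for $1\leq r\leq n-a$
\begin{equation}\label{eq:b}
b(a,r-1)\leq C\epsilon\, b(a,r),\qquad b(a,r)\leq CQ^a(\epsilon Q^2)^r.
\end{equation}

\begin{definition}
Let $u\in\{0,\ldots,n\}^\ell$, let $|u|=\sum_i u_i$, and let $r\geq0$. A \textbf{thickened anticode of type $(u,r)$} is a set
$$\Big\{X\in\MM:\sum_{i=1}^\ell\rho_{A_i}(X_i)\leq r\Big\},$$
where $A_i$ is a flat of rank $u_i$. We denote its cardinality by $F(u,r)$. We let
$$M(D)=\max\{F(u,r):|u|+2r=D\}\quad\text{for } 0\leq D\leq n\ell,$$
and $M(D)=Q^D$ for $D>n\ell$.
\end{definition}

A thickened anticode is the sum of $A_1\times\cdots\times A_\ell$ and a ball of radius $r$, so it is a $(|u|+2r)$-anticode. We always have $F(u,r)\leq M(|u|+2r)$ and $M(D)\geq Q^D$. With $P_w(y)=\sum_\rho\nu_w(\rho)y^\rho$,
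$$F(u,r)=Q^{|u|}\sum_{s=0}^r\,[y^s]\prod_{i=1}^\ell P_{n-u_i}(y).$$

Let $u[v]=(n,\ldots,n,a,0,\ldots,0)$ be the vector of this shape with sum $v$. The next lemma shows that these are the best vectors. A similar exchange is used for support distributions in \cite{Fan26}.

\begin{lemma}\label{lem:concentrate}
For $D\leq n\ell$ one has $M(D)=\max_{0\leq r\leq D/2}F(u[D-2r],r)$. Moreover, let $r\geq1$ and suppose that more than $r$ entries of $u$ are smaller than $n$. If two entries of $u$ lie in $[n-1]$, then $F(u,r)<M(|u|+2r)$.
\end{lemma}

\begin{proof}
Let $\mathbf r_w$ be the rank of a uniformly random $m\times w$ matrix. Then $F(u,r)/|\MM|=\PP(\sum_i\mathbf r_{n-u_i}\leq r)$, with independent summands. Suppose that two blocks have widths $w,w'$ with $n>w\geq w'\geq1$, and replace these by $w+1,w'-1$.

Both pairs arise from $w,w'-1$ by adding a column. A new column leaves a rank $i$ unchanged with probability $q^i/Q$. So the probability that the two ranks add up to at most $k$ changes by
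$$\frac1Q\sum_{i+j=k}\PP(\mathbf r_w=i)\,\PP(\mathbf r_{w'-1}=j)\,(q^i-q^j).$$
The ratio $\nu_{w'-1}(i)/\nu_w(i)$ is nonincreasing in $i$. Pairing $(i,j)$ with $(j,i)$, we see that the sum is nonnegative, and that it is positive for $k=1$. Repeating the move leads to a permutation of $u[\,|u|\,]$. Under the additional hypothesis, the ranks in the other blocks add up to $r-1$ with positive probability, so the increase is strict.
\end{proof}

For $1\leq D<n\ell$ we put
$$\Theta=Q^{n+1}\ell/D\geq Q.$$

\begin{lemma}\label{lem:growth}
The following hold.
\begin{enumerate}
\item If $r\geq1$ and $F(u,r)\geq Q^{|u|+2r}/5$, then more than $5r$ entries of $u$ are smaller than $n$.
\item $M(j+1)\geq QM(j)/2$ for all $j\geq0$.
\item $M(j+1)\leq\Theta M(j)$ for all $j\geq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Otherwise there are at most $(n+1)^{5r}$ lists $(\rho_{A_i}(X_i))_i$. Each occurs at most $Q^{|u|}(4\epsilon Q^2)^r$ times, so $F(u,r)\leq Q^{|u|+2r}(C\epsilon)^r$, a contradiction.

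2. We may assume $j<n\ell$. Let $(u,r)$ attain $M(j)$. By 1., more than $2r$ entries of $u$ are smaller than $n$. So there is an $i$ with $u_i<n$ such that $X_i\in A_i$ for at least half of the elements of the thickened anticode. Enlarging $A_i$ to a flat of rank $u_i+1$ multiplies the number of such elements by $Q$.

3. We may assume $j<n\ell$. Let $(u,r)$ attain $M(j+1)$. If some $u_i$ is positive, then $A_i$ is a union of $Q$ flats of rank $u_i-1$, so $M(j+1)\leq QM(j)$. If $u=0$, then $2r>D$. An element of sum-rank $r$ has at least $r/n$ nonzero blocks, and erasing any of them gives an element of smaller sum-rank. Hence $F(0,r)\leq(1+n\ell Q^n/r)F(0,r-1)\leq\Theta M(j)$.
\end{proof}

\section{Pairs of sets at bounded rank distance}\label{sec:rank}

For nonempty $S,S'\subseteq\F_q^{m\times n}$, let
$$\md(S,S')=\max_{X\in S,\,Y\in S'}\rk(X-Y),\qquad \rad(S)=\min_{Y\in\F_q^{m\times n}}\md(S,\{Y\}).$$
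In this section we bound $|S'|$ in terms of $|S|$ and $\md(S,S')$. We begin with the corresponding question for varieties over the algebraic closure $\K$ of $\F_q$.

\begin{lemma}\label{lem:variety}
Let $V,V'\subseteq\K^{m\times n}$ be irreducible varieties such that $\rk(X-Y)\leq d<n$ for all $X\in V$ and $Y\in V'$. Write $\dim V=m\alpha$, where $\alpha$ is rational. Then
$$\dim V'\leq md+(n-d)(d-\alpha).$$
If equality holds and $\alpha=a\leq d$ is an integer, then $V'=\{Y:\rho_A(Y)\leq d-a\}$ for a flat $A$ of rank $a$ over $\K$.
\end{lemma}

\begin{proof}
The bound is strictly increasing in $d$, so we may assume that rank $d$ is attained. Choose a smooth point $X\in V$ such that $\rk(X-Y)=d$ for some $Y\in V'$. Let $T$ be the tangent space of $V$ at $X$ and let $t=n-d$. For a subspace $K\subseteq\K^n$, let $TK$ be the span of the vectors $Zv$ with $Z\in T$ and $v\in K$.

For $Y$ in a dense open subset of $V'$, the kernel $K_Y$ of $X-Y$ has dimension $t$ and $TK_Y$ has constant dimension $e$. The tangent space at $X-Y$ of the variety of matrices of rank at most $d$ consists of the matrices that map $K_Y$ into $\im(X-Y)$. Therefore $TK_Y\subseteq\im(X-Y)$.

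Let $U$ be the span of the spaces $K_Y$ and let $w=\dim U$. The matrix $X-Y$ is determined by its kernel, its image, and a $d\times d$ matrix. Hence
$$\dim V'\leq t(w-t)+(d-e)(m-d)+d^2=md-e(m-d)+t(w-t).$$
Moreover $U$ has a basis of vectors $v$ with $\dim Tv\leq e$, so $m\alpha\leq m(n-w)+ew$. If $e\geq\alpha$, the bound follows from $w\leq n$ and $m-d\geq t$. If $e<\alpha$, then $n-\alpha<m-e$, so
$$w\leq n-\alpha+e\,\frac{n-\alpha}{m-e}\leq n-\alpha+e,$$
and the bound follows again from $m-d\geq t$.

Suppose that equality holds and that $\alpha=a\leq d$ is an integer. The set $\{Y:\rho_A(Y)\leq d-a\}$ is irreducible of dimension $md+t(d-a)$. So it suffices to find a flat $A$ for which this set contains the general $Y\in V'$. If $a=0$, take $A=\{X\}$. If $e<a$, then equality forces $e=0$ and $w=n-a$, and we take $A=X+\{Z:ZU=0\}$.

In the remaining case $e\geq a\geq1$. Equality forces $e=a$ and $m=n=w$, and the spaces $K_Y$ are dense in the Grassmannian. Thus $\dim Tv\leq a$ for all $v$. Since $\dim T=na$, for every basis $v_1,\ldots,v_n$ the map $T\to\bigoplus_iTv_i$ is bijective and $\dim Tv_i=a$. Then $T(v_1+v_2)=Tv_1+Tv_2$, which gives $Tv_1=Tv_2$. So $I=Tv$ is the same for all $v\neq0$, and $I\subseteq\im(X-Y)$. We take $A=X+\{Z:\im Z\subseteq I\}$.
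\end{proof}

\begin{proposition}\label{prop:pairs}
Let $S,S'\subseteq\F_q^{m\times n}$ be nonempty sets with $\md(S,S')\leq d\leq n$.
\begin{enumerate}
\item If $0\leq a\leq d$ and $|S|\geq\eta Q^a$, then $|S'|\leq b(a,d-a)$. If in addition $|S'|\geq\eta\, b(a,d-a)$, then $\rad(S')=d$.
\item If $|S|<\eta Q^d$, then $|S||S'|\leq\eta^{1/2}Q^{2d}$.
\item If $|S|=|S'|=Q^d$, then $S=S'$ is a flat.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $d=0$ is trivial. For $d=n$ it is enough to note that $b(0,n-1)<\eta Q^n$ by \eqref{eq:b}. Let $0<d<n$. Clearly $\rad(S')\leq d$.

\smallskip
\emph{Suppose that $m\geq8n^3$.} A ball of radius $j$ has at most $q^{n^2}Q^j\leq\eta^{-1/2}Q^j$ elements. This proves 2. and the statement about the radius.

Among the flats $A=\{X:X|_U=\psi\}$, choose one that maximizes $q^{n\dim U}|S\cap A|$, and let $a'=n-\dim U$. If $|S|\geq\eta Q^a$, then $Q^{a'}\geq q^{-n^2}|S|>Q^{a-1}$, so $a'\geq a$.

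Let $Y\in S'$. For each $v\notin U$, maximality implies that $Xv=Yv$ for at most a fraction $q^{-n}$ of the $X\in S\cap A$. So some $X\in S\cap A$ has $\ker(X-Y)\subseteq U$, and then $a'+\rho_A(Y)=\rk(X-Y)\leq d$. Hence $|S'|\leq b(a',d-a')\leq b(a,d-a)$. In the situation of 3. we obtain $S'=A$, and then $S=A$ by \eqref{eq:flat}.

\smallskip
\emph{Suppose that $m<8n^3$,} so that $q$ is large and $\eta=q^{-1/2}$. Let $V'\subseteq\K^{m\times n}$ be the set of matrices at distance at most $d$ from all elements of $S$. Let $V$ be the set of matrices at distance at most $d$ from all elements of $V'$. Then $S\subseteq V$ and $S'\subseteq V'$.

Both varieties are defined by polynomials of degree at most $n$. By the B\'ezout inequality \cite{Hei83}, the degrees of the components of such a variety add up to at most $n^{mn}\leq C$. Hence, if it has dimension $e$, then it has at most $Cq^e$ points over $\F_q$, see \cite[Lemma~2.1]{CM06}. Write $\dim V=m\alpha$ and apply Lemma~\ref{lem:variety} to components of largest dimension.

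If $\alpha<d$, then $\dim V+\dim V'\leq 2md-(m-n+d)(d-\alpha)<2md$, so $|S||S'|\leq CQ^{2d}/q$. If $\alpha\geq d$, then $|S'|\leq CQ^d$. This proves 2.

For 1. we may assume that $|S'|\geq\eta\, b(a,d-a)$. Then $\alpha\geq a$ and $\dim V'\geq md+(n-d)(d-a)$, so we are in the equality case of Lemma~\ref{lem:variety}. Thus $V'$ contains $\{\rho_A\leq d-a\}$ for a flat $A$ of rank $a$. By \eqref{eq:flat} we have $V\subseteq A$, so $V=A$ by dimension. Using \eqref{eq:flat} again, $V'=\{\rho_A\leq d-a\}$.

Since $|S|>q^{ma-1}$, the set $S$ spans $A$, so $A$ is defined over $\F_q$. It follows that $|S'|\leq b(a,d-a)$, and 3. follows by taking $a=d$. Finally, by \eqref{eq:flat} no ball of radius $d-1$ contains the irreducible variety $V'$. Such a ball therefore contains at most $Cq^{\dim V'-1}<|S'|$ of its points over $\F_q$.
\end{proof}

\section{Compression}\label{sec:compression}

We now replace $\F_q^{m\times n}$ by the alphabet $\Sigma=[Q^n]$, and each set of matrices by a set of letters of the same size. A set of size $s$ is sent essentially to $[s]$. However, a ball of radius less than $a$ may be larger than a flat of rank $a$, and we need to tell the two apart. For this reason, sets of small radius skip certain intervals.

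\begin{definition}
The \textbf{zones} are the disjoint sets $Z_0=\{1\}$ and
$$Z_a=\{s\in\mathbb Z:2\eta Q^a<s\leq Q^a\},\qquad a\in[n].$$
Let $\Sigma_j[s]$ consist of the first $s$ positive integers outside $Z_{j+1}\cup\cdots\cup Z_n$. For a nonempty set of matrices $S$, let $\phi(S)=\Sigma_{\rad(S)}[\,|S|\,]$. For $s,s'\in\Sigma$, let
$$\kappa(s,s')=\min\{\md(S,S'):s\in\phi(S),\ s'\in\phi(S')\}.$$
\end{definition}

Since $|Z_1\cup\cdots\cup Z_d|\leq(1-\eta)Q^d$, we have
\begin{equation}\label{eq:nested}
\Sigma_j[s]\subseteq\Sigma_d[b]\qquad\text{whenever } j<d,\ b\geq Q^d \text{ and } s\leq\eta b.
\end{equation}
By \eqref{eq:b} and \eqref{eq:nested}, $\phi(S)\subseteq\Sigma$ for all $S$, with equality for $S=\F_q^{m\times n}$. For the same reasons, the sets $\Sigma_{a+r}[b(a,r)]$ increase from $[Q^a]$ to $\Sigma$ as $r$ goes from $0$ to $n-a$.

Let $\rho_a(s)$ be the least $r$ such that $s\in\Sigma_{a+r}[b(a,r)]$. Then $\rho_a$ takes each value as often as $\rho_A$ does for a flat $A$ of rank $a$, and it vanishes on $Z_a$. Finally, let $\gamma(s)=a$ if $s\in Z_a$, and $\gamma(s)=\log_Qh$ if $s$ is the $h$th letter that lies in no zone. From the definitions and \eqref{eq:b} we get
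\begin{equation}\label{eq:sums}
\sum_{s\in\Sigma}Q^{-\gamma(s)}\leq C\log Q,\qquad |Z_a|\leq Q^a,\qquad \sum_{s\in\Sigma\setminus Z_a}Q^{-a-2\rho_a(s)}\leq C\eta.
\end{equation}

\begin{lemma}\label{lem:kappa}
Let $s,s'\in\Sigma$.
\begin{enumerate}
\item If $s\in Z_a$, then $\kappa(s,s')\geq a+\rho_a(s')$.
\item If no zone contains both $s$ and $s'$, then $\kappa(s,s')\geq\frac12(\gamma(s)+\gamma(s'))+c$.
\end{enumerate}
In particular, $\kappa(s,s')\geq1$ unless $s=s'=1$.
\end{lemma}

\begin{proof}
Let $S,S'$ attain the minimum $d=\kappa(s,s')$. Proposition~\ref{prop:pairs}.1 and \eqref{eq:nested} give
\begin{equation}\label{eq:inclusion}
\phi(S')\subseteq\Sigma_d[b(a,d-a)]\qquad\text{whenever } a\leq d\text{ and }|S|\geq\eta Q^a.
\end{equation}

1. If $s\in Z_a$, then $d\geq\rad(S)\geq a$. No letter below $s$ is skipped in $\phi(S)$, so $|S|\geq s\geq\eta Q^a$. Now apply \eqref{eq:inclusion}.

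2. It suffices to show that $Q^{\gamma(s)+\gamma(s')}\leq\eta^{1/2}Q^{2d}$. Suppose first that $s\in Z_a$, so that \eqref{eq:inclusion} applies. If $d=a$, then $s'\in[Q^a]\setminus Z_a$ and $Q^{\gamma(s')}\leq2\eta Q^a$. If $d>a$, then $Q^{\gamma(s')}\leq b(a,d-a)\leq C\epsilon Q^{2d-a}$.

Suppose now that neither letter lies in a zone. Then $Q^{\gamma(s)}\leq|S|$ and $Q^{\gamma(s')}\leq|S'|$. If one of the two sets has fewer than $\eta Q^d$ elements, we conclude by Proposition~\ref{prop:pairs}.2. Otherwise \eqref{eq:inclusion} with $a=d$ gives $s,s'\in[Q^d]\setminus Z_d$, so $s,s'\leq2\eta Q^d$.
\end{proof}

On $\Sigma^i\times(\F_q^{m\times n})^{\ell-i}$, define the distance of two elements by adding $\kappa$ over the first $i$ blocks and the rank distance over the others. On $\Sigma^\ell$ we denote it by $\kappa(x,y)$. An element may be at positive distance from itself. A $D$-anticode in this space is a set in which any two elements, distinct or not, are at distance at most $D$.

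Let $\A^{(0)}=\A\subseteq\MM$. We define $\A^{(i)}\subseteq\Sigma^i\times(\F_q^{m\times n})^{\ell-i}$ as follows. For each choice $y$ of the blocks other than the $i$th, let $S_y$ be the set of matrices that complete $y$ to an element of $\A^{(i-1)}$. Then $\A^{(i)}$ is obtained by replacing each nonempty $S_y$ by $\phi(S_y)$.

\begin{lemma}\label{lem:compress}
If $\A$ is a $D$-anticode, then each $\A^{(i)}$ is a $D$-anticode of cardinality $|\A|$.
\end{lemma}

\begin{proof}
We have $|\phi(S_y)|=|S_y|$. Moreover $\kappa(s,s')\leq\md(S_y,S_{y'})$ for $s\in\phi(S_y)$ and $s'\in\phi(S_{y'})$, and the right hand side is attained by a pair of matrices.
\end{proof}

\section{Counting and coupling}\label{sec:coupling}

In this section $1\leq D<n\ell$ and $\A\subseteq\Sigma^\ell$ is a $D$-anticode. By Lemma~\ref{lem:kappa}, a word of $\A$ has at most $D$ letters different from $1$. We say that we are in the \textbf{long case} if $\ell\geq Q^4D$. In the long case $\log\Theta\leq C\log(\ell/D)$, and otherwise $\log\Theta\leq C\log Q$.

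\begin{definition}
A \textbf{frame} is a partition of $[\ell]$ into a set $B$ and \textbf{groups} $G_0,\ldots,G_n$, any of which may be empty. We let $u_i=a$ for $i\in G_a$ and $u_i=0$ for $i\in B$. We write $N_a=|G_a|$ and $N'=N_1+\cdots+N_n$. The \textbf{level}, the \textbf{cost} and the \textbf{defect set} of $x\in\Sigma^\ell$ are
\begin{gather*}
f(x)=\sum_{i\notin B}\rho_{u_i}(x_i),\qquad g(x)=|u|+2f(x)+\sum_{i\in B}\gamma(x_i),\\
\xi(x)=\{i\notin B:x_i\notin Z_{u_i}\}.
\end{gather*}
The \textbf{profile} $k(x)$ of $x$, or of the set $\xi(x)$, has entries $k_a=|\xi(x)\cap G_a|$.
\end{definition}

Let $s(x,y)$ be the number of $i\in B$ for which no zone contains both $x_i$ and $y_i$. Lemma~\ref{lem:kappa} gives
\begin{equation}\label{eq:distance}
\kappa(x,y)\geq\frac{g(x)+g(y)}2+c\,s(x,y)-2n\,|\xi(x)\cap\xi(y)|.
\end{equation}
Our aim is to find pairs of words with few common defects.

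Let $p=\eta^{1/2}$ and $\theta=\eta^{1/4}$. A group $G_a$ is \textbf{dense} for $x$ if $k_a>pN_a$. We put
\begin{gather*}
T_j=\{x\in\Sigma^\ell:\lceil g(x)\rceil=j\},\qquad \mu(j)=M(j)Q^{-j},\\
\pi(k)=\prod_{a=0}^n\PP(\Bin(N_a,p)\geq k_a)^{-1},\qquad R=\Big(2^n\sum_{s\in\Sigma}Q^{-\gamma(s)}\Big)^{|B|}.
\end{gather*}
By Lemma~\ref{lem:growth}, $\mu(j')\leq2^{j-j'}\mu(j)$ for $j'\leq j$. By \eqref{eq:sums}, $\log R\leq C|B|\log\log Q$. We will use that a binomial variable is at least the integer part of its mean with probability at least $1/2$, see \cite{KB80}.

\begin{lemma}\label{lem:count}
The following hold.
\begin{enumerate}
\item $\sum_{x\in T_j}\pi(k(x))Q^{-g(x)}\leq CR\mu(j)$. The words with a dense group contribute $o(R\mu(j))$ to the sum.
\item In the long case, if $j\leq4nD$ and $N'\geq2$, then $\sum_{x\in T_j}Q^{-g(x)}\leq R\mu(j)\Theta^{-cN'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
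We call $Q^{-g(x)}$ the weight of $x$. It is a product with one factor for each block.

1. Fix which groups are dense, and fix the letters in these groups and in $B$. Let $h$ be the number of defects in the dense groups. The condition $x\in T_j$ determines the level $r'$ of the remaining blocks, and
$$0\leq j-|u|-2r'\leq2nh+n|B|+1.$$
Extend each filling of the remaining blocks by arbitrary letters of level zero in the dense groups and by the letter $1$ in $B$. The resulting words are among those counted by $F(u,r')$. So the total weight of these fillings is at most
$$F(u,r')Q^{-|u|-2r'}\leq\mu(|u|+2r')\leq2^{2nh+n|B|+1}\mu(j).$$

We now sum over the letters that were fixed. The set $B$ contributes the factor $R$. A group that is not dense contributes a factor at most $2$ to $\pi$. For $k>pN_a$ we have
$$\PP(\Bin(N_a,p)\geq k)\geq\binom{N_a}{k}p^k\mathrm e^{-2k}.$$
Hence, by \eqref{eq:sums}, a dense group contributes a factor at most $\sum_{k\geq1}(C\eta/p)^k=o(1)$.

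2. The fillings of the blocks outside $G_0$ have total weight at most $2^{N'}R$. Each of them determines the level $r'$ of $G_0$, and $2r'\leq j-N'$. The corresponding fillings of $G_0$ have weight at most $Q^{-2r'}F(0,r')$.

Inserting a fixed matrix of rank one in a zero block shows that $F(0,s+1)\geq F(0,s)(\ell-s)/(s+1)$. For $s+1\leq2nD$ the last factor is at least $\ell/(4nD)$. Since $\lfloor j/2\rfloor-r'\geq N'/4$, we obtain
$$Q^{-2r'}F(0,r')\leq(4nQ^2D/\ell)^{N'/4}\mu(2\lfloor j/2\rfloor)\leq2(4nQ^2D/\ell)^{N'/4}\mu(j).$$
The statement follows from $\ell\geq Q^4D$.
\end{proof}

Let $C_1$ be the constant in Lemma~\ref{lem:count}.1. For a random word $\bx$ of $\A$, let $\bj=\lceil g(\bx)\rceil$ and define the \textbf{deficit}
$$\Delta(\bx)=H(\bj)+\E\log\big(2C_1R\,\mu(\bj)\,Q^{g(\bx)}\big)-H(\bx).$$
We will repeatedly use the inequality
\begin{equation}\label{eq:gibbs}
H(\mathbf z)+\E\log v(\mathbf z)\leq\log\sum_zv(z),
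\end{equation}
valid for any discrete random variable $\mathbf z$ and any positive function $v$. A \emph{$\theta$-random set} contains each $i\notin B$ independently with probability $\theta$. The next lemma says that, when the deficit is small, the defects almost fit inside such a set.

\begin{lemma}\label{lem:cover}
In the long case, assume that $N_0\geq\ell/2$. Every random word $\bx$ of $\A$ can be coupled with a $\theta$-random set $W$ so that
$$\E|\xi(\bx)\setminus W|\leq\frac{C\Delta(\bx)}{\log Q},\qquad \E|(\xi(\bx)\setminus W)\cap G_0|\leq\frac{C\Delta(\bx)}{\log\Theta}.$$
\end{lemma}

\begin{proof}
Let $p_a=p$ for all $a$, except that $p_0=2D/\ell$ in the long case. Then
\begin{equation}\label{eq:logs}
\log\frac{\theta}{\mathrm e p_a}\geq c\log Q\quad\text{for all }a,\qquad \log\frac{\theta}{\mathrm e p_0}\geq c\log\Theta.
\end{equation}
Define $\pi'$ like $\pi$, with $p_a$ in place of $p$. In the long case, the words of $\A$ have $k_0\leq D\leq p_0N_0$. So in both cases $\pi'\leq2\pi$ on $\A$. Write $\xi=\xi(\bx)$, $\bk=k(\bx)$ and $\binom Nk=\prod_a\binom{N_a}{k_a}$. We first show that
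\begin{equation}\label{eq:K}
K:=\E\log\left(\pi'(\bk)\binom N\bk\right)-H(\xi\mid\bk)\leq\Delta(\bx).
\end{equation}

Let $w(j,k)$ be the total weight of the words in $T_j$ with profile $k$. By symmetry, those with a given defect set have weight $w(j,k)/\binom Nk$. By \eqref{eq:gibbs} and Lemma~\ref{lem:count},
\begin{align*}
H(\bx\mid\bj,\xi)-\E\log Q^{g(\bx)}&\leq\E\log\left(w(\bj,\bk)\Big/\binom N\bk\right),\\
H(\bk\mid\bj)+\E\log\big(\pi(\bk)w(\bj,\bk)\big)&\leq\E\log\big(C_1R\mu(\bj)\big).
\end{align*}
Together with $H(\bx)\leq H(\bj)+H(\bk\mid\bj)+H(\xi\mid\bk)+H(\bx\mid\bj,\xi)$, these inequalities give \eqref{eq:K}.

Next we enlarge $\xi$ to a random set $V$, independently in each group. The size of $V\cap G_a$ is $\Bin(N_a,p_a)$ conditioned to be at least $\bk_a$, and $V\cap G_a$ is a uniformly random superset of $\xi\cap G_a$ of that size. Let $\lambda$ be the product measure that includes each $i\in G_a$ with probability $p_a$.

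If $\xi$ were uniform among the sets of profile $k$, then $V$ would have law $\lambda$ conditioned on an event of probability $1/\pi'(k)$. By data processing, given $\bk=k$, the relative entropy of $V$ with respect to $\lambda$ is at most $\log\binom Nk-H(\xi\mid\bk=k)+\log\pi'(k)$. By convexity, the unconditional relative entropy is at most $K$.

Let $v_i=\PP(i\in V\mid V\cap[i-1])$, and let $U_i$ be independent and uniform in $[0,1]$. Generate $V$ by including $i$ when $U_i\leq v_i$, and then generate $\bx$ from its conditional law given $V$. Let $W=\{i\notin B:U_i\leq\theta\}$. Then $\PP(i\in\xi\setminus W)\leq\E\max\{v_i-\theta,0\}$.

For $v\geq\theta$, the relative entropy between Bernoulli laws of means $v$ and $p_a$ is at least $v\log(\theta/(\mathrm ep_a))$. The chain rule therefore gives
$$\sum_{a=0}^n\log\frac{\theta}{\mathrm ep_a}\;\E|(\xi\setminus W)\cap G_a|\leq K.$$
We conclude by \eqref{eq:logs} and \eqref{eq:K}.
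\end{proof}

Let $N''=N'$ in the long case and $N''=0$ otherwise.

\begin{proposition}\label{prop:couple}
In the long case, assume that $N_0\geq\ell/2$. Let $\bx$ and $\by$ be random words of $\A$. Suppose that $\PP(i\in\xi(\bx))\leq\tau$ for all $i\notin B$, where $\tau\geq\theta$. Then $\bx$ and $\by$ can be coupled so that
\begin{equation}\label{eq:common}
\E|\xi(\bx)\cap\xi(\by)|\leq C\tau\left(\frac{\Delta(\bx)+\Delta(\by)}{\log\Theta}+N''\right),
\end{equation}
and so that, for all events $\mathcal E$ determined by $\bx$ and $\mathcal E'$ determined by $\by$,
\begin{equation}\label{eq:corr}
\PP(\mathcal E\cap\mathcal E')\leq\PP(\mathcal E)\PP(\mathcal E')+\theta\big(\PP(\mathcal E)+\PP(\mathcal E')\big).
\end{equation}
\end{proposition}

\begin{proof}
Independently for each $i\notin B$, put $i$ in $W$ with probability $\theta$, in $W'$ with probability $\theta$, and in neither set otherwise. Given these disjoint sets, generate $\bx$ from $W$ and $\by$ from $W'$ independently, using the couplings of Lemma~\ref{lem:cover}.

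The indicators of $i\in W$ and $i\in W'$ have correlation $-\theta/(1-\theta)$. Expanding in the orthonormal basis of products of normalized indicators, we see that any function of $W$ and any function of $W'$ have correlation at most $2\theta$. This proves \eqref{eq:corr}, even for events determined by $(\bx,W)$ and by $(\by,W')$.

Let $\lambda_i=\PP(i\in\xi(\bx)\setminus W)\leq\tau$ and $\lambda_i'=\PP(i\in\xi(\by)\setminus W')$. A common defect lies in $W'\cap(\xi(\bx)\setminus W)$, in $W\cap(\xi(\by)\setminus W')$, or in both $\xi(\bx)\setminus W$ and $\xi(\by)\setminus W'$. Given $(\bx,W)$, the probability that $i\in W'$ is at most $2\theta$, and symmetrically for $\by$. Hence $i$ is a common defect with probability at most
$$\lambda_i\lambda_i'+3\theta(\lambda_i+\lambda_i')\leq4\tau(\lambda_i+\lambda_i').$$
Summing over $i$ and using Lemma~\ref{lem:cover} gives \eqref{eq:common}. In the long case, for the $N'$ blocks outside $G_0$ we use the trivial bound $\tau$ instead.
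\end{proof}

\section{Anticode Bound and largest anticodes}\label{sec:main}

We first solve the problem for compressed anticodes.

\begin{proposition}\label{prop:model}
Let $1\leq D<n\ell$ and let $\A\subseteq\Sigma^\ell$ be a $D$-anticode with $|\A|\geq M(D)$. Then there are a frame with $B=\emptyset$ and an integer $r\geq0$ such that
$$|u|+2r=D,\qquad N_0\geq5r,\qquad \A=\{x\in\Sigma^\ell:f(x)\leq r\}.$$
\end{proposition}

\begin{proof}
Write $M=M(D)$.

\smallskip
\emph{Step 1: almost all words of $\A$ have the same cost.} Let $\bx$ be uniform in $\A$ and let $\beta_i=1-\max_a\PP(\bx_i\in Z_a)$. Fix $\tau$ with $(\log Q)^{-1/2}\leq\tau=o(1)$. Define a frame by putting $i$ in $G_a$ if $\PP(\bx_i\in Z_a)\geq1-\tau$, and in $B$ if $\beta_i>\tau$. Note that $\log R=o(\tau|B|\log Q)$ if $B\neq\emptyset$.

For $i\notin G_0$ we have $\PP(\bx_i\neq1)\geq\tau$, so there are at most $D/\tau$ such blocks. In particular $N_0\geq\ell/2$ in the long case. In the same way $N'\leq2D$, so every word of $\A$ has cost at most $nN'+2nD\leq4nD$.

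Let $z=g(\bx)-D$, with positive and negative parts $z_+$ and $z_-$. By Lemma~\ref{lem:count},
$$\sum_{x:\,g(x)\leq D}Q^{(D-g(x))/2}\leq CRM\sum_{j\leq D}\big(2/\sqrt Q\big)^{D-j}\leq CRM.$$
Hence $\E\,Q^{z_-/2}\leq CR$, and Jensen's inequality gives
\begin{equation}\label{eq:negative}
\E z_-=o\big(\tau(1+|B|)\big).
\end{equation}

By Lemma~\ref{lem:growth} we have $\mu(\bj)Q^{g(\bx)}\leq M\Theta^{1+z_+}$. By \eqref{eq:gibbs} with $v(j)=2^{-|j-D|}$ we have $H(\bj)\leq C+\E|z|$. Since $H(\bx)\geq\log M$, it follows that
$$\Delta(\bx)\leq C\Lambda\log\Theta,\qquad\text{where } \Lambda=1+\E z_++\tau|B|.$$
In the long case, if $N'\geq2$, then \eqref{eq:gibbs} and Lemma~\ref{lem:count}.2 give $cN'\log\Theta\leq\Delta(\bx)$. So in all cases $N''\leq C\Lambda$.

Couple two copies $\bx,\by$ of the uniform word by Proposition~\ref{prop:couple}. For $i\in B$, by \eqref{eq:corr} the letters $\bx_i$ and $\by_i$ lie in a common zone with probability at most $1-\beta_i+2\theta\leq1-\beta_i/2$. Taking expectations in \eqref{eq:distance} and using $\kappa(\bx,\by)\leq D$, we obtain
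$$\E z+c\sum_{i\in B}\beta_i\leq C\tau\Lambda.$$
Since $\tau|B|\leq\sum_{i\in B}\beta_i$ and $\tau=o(1)$, this and \eqref{eq:negative} imply
\begin{equation}\label{eq:stable}
\E z_++\sum_{i\in B}\beta_i\leq C\tau.
\end{equation}

Taking $\tau=(\log Q)^{-1/2}$ shows that $\beta_i\leq C(\log Q)^{-1/2}$ for all $i$. We now take this last quantity as $\tau$, and keep the resulting frame for the rest of the proof. It has $B=\emptyset$, so $z$ is an integer. By \eqref{eq:negative} and \eqref{eq:stable}, $\E|z|=o(1)$ and $N''\leq C$. Therefore $r=(D-|u|)/2$ is a nonnegative integer, $T_D=\{x:f(x)=r\}$, and
\begin{equation}\label{eq:top}
|\A\cap T_D|\geq(1-o(1))|\A|\geq(1-o(1))M.
\end{equation}
Let $\Ff=\{x:f(x)\leq r\}$. Then $|\Ff|=F(u,r)\leq M\leq|\A|$. It remains to show that $N_0\geq 5r$ and $\A=\Ff$.

\smallskip
\emph{Step 2: the group $G_0$ can carry the whole level.} Let $\Ss$ be the set of words in $T_D$ that have level zero outside $G_0$. We claim that $|\Ss|\geq M/5$. By Lemma~\ref{lem:count}, only $o(M)$ words of $T_D$ have a dense group. So consider the words of $T_D\setminus\Ss$ without dense groups.

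A group $G_a$ with $0<a<n$ can contain a defect of such a word only if $N_a\geq1/p$. For each such group let $J=\lfloor N_a/n\rfloor$, and replace $nJ$ of its entries in $u$ by $aJ$ entries $n$ and $(n-a)J$ entries $0$. We obtain a vector $u'$ with $|u'|=|u|$.

Prescribe the sequence $\rho_1,\ldots,\rho_h$ of nonzero levels in $G_a$, where $h\leq pN_a$. It is realized in
$$\binom{N_a}hQ^{aN_a}\prod_s\nu_{n-a}(\rho_s)\ \text{ ways for }u,\quad\text{and in at least }\ \binom{(n-a)J}hQ^{aN_a}\prod_s\nu_n(\rho_s)\ \text{ ways for }u'.$$
The ratio of the first number to the second is at most
$$\left((1+o(1))\,\frac n{n-a}\cdot\frac{q^{n-a}-1}{q^n-1}\right)^h\leq\left(\frac34+o(1)\right)^h.$$
Indeed, $(q^w-1)/w$ increases with $w$, so the worst case is $a=1$. There the product of the two fractions is at most $2/3$ for $n=2$, and at most $n/(2n-2)$ for $n\geq3$.

The words under consideration have $h\geq1$ in some group. So there are at most $(3/4+o(1))F(u',r)\leq(3/4+o(1))M$ of them, and the claim follows from \eqref{eq:top}.

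Since $M\geq Q^D$, the blocks in $G_0$ have at least $Q^{2r}/5$ fillings of level $r$. Lemma~\ref{lem:growth}.1, applied to the vector that is $0$ on $G_0$ and $n$ elsewhere, gives $N_0\geq5r$.

\smallskip
\emph{Step 3: few words of $\A$ lie outside $\Ff$.} For $j\geq1$ let $\Y_j=\A\cap T_{D+2j}$, so that $\A\setminus\Ff=\bigcup_j\Y_j$. Suppose that $\Y_j\neq\emptyset$. Let $\bx$ be uniform in $\A\cap T_D$ and let $\by$ be uniform in $\Y_j$.

By \eqref{eq:top}, $\PP(i\in\xi(\bx))\leq2\tau$ for all $i$, and $\Delta(\bx)\leq C$. By Lemma~\ref{lem:growth}, $\Delta(\by)\leq C+2j\log\Theta+\log(M/|\Y_j|)$. Hence \eqref{eq:distance} and Proposition~\ref{prop:couple} give
$$j\leq2n\,\E|\xi(\bx)\cap\xi(\by)|\leq C\tau\left(1+j+\frac{\log(M/|\Y_j|)}{\log\Theta}\right).$$
As $\tau=o(1)$, we conclude that
\begin{equation}\label{eq:tail}
|\Y_j|\leq M\Theta^{-4j}.
\end{equation}

\smallskip
\emph{Step 4: these words exclude many words of $\Ff$.} Let $\omega=|\Ss\setminus\A|/|\Ss|$. Choose $\bx^1,\bx^2$ independently and uniformly in $\Ss$, and let $\Omega$ be the complement of $\xi(\bx^1)\cup\xi(\bx^2)$. The sets $\Omega\cap G_a$ are independent, and the law of each is invariant under permutations of $G_a$. Moreover $|\Omega\cap G_0|\geq N_0-2r$. For $a\geq1$, the size of $\Omega\cap G_a$ is binomial with parameter at least $1-4\eta\geq p$.

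Fix $j$ and a profile $k$. Among the sets of profile $k$, let $\alpha_k$ be the proportion of those that are defect sets of words in $\Y_j$. We claim that
\begin{equation}\label{eq:alpha}
\alpha_k\leq\pi(k)\,\omega^2.
\end{equation}

Suppose that $k_0\leq N_0-2r$. With probability at least $1/\pi(k)$, the set $\Omega$ has a subset of profile $k$. A uniformly chosen such subset is uniform among all sets of profile $k$. So with probability at least $\alpha_k/\pi(k)$ there is a $y\in\Y_j$ with $\xi(y)\subseteq\Omega$. By \eqref{eq:distance}, both $\bx^1$ and $\bx^2$ are then at distance at least $D+j$ from $y$.

Suppose instead that $k_0>N_0-2r$, so that $k_0>2r$ by Step 2. By the same argument, with probability at least $\alpha_k/\pi(k)$ there is a $y\in\Y_j$ of profile $k$ with $\xi(y)\setminus G_0\subseteq\Omega$. By Lemma~\ref{lem:kappa}, both $\bx^1$ and $\bx^2$ are then at distance at least $|u|+k_0>D$ from $y$.

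In both cases neither $\bx^1$ nor $\bx^2$ belongs to $\A$, an event of probability $\omega^2$. This proves \eqref{eq:alpha}.

By symmetry, $\Y_j$ contains at most a fraction $\alpha_k$ of the words in $T_{D+2j}$ of profile $k$. So \eqref{eq:alpha} and Lemmas~\ref{lem:count} and~\ref{lem:growth} give
$$|\Y_j|\leq\omega^2\sum_{y\in T_{D+2j}}\pi(k(y))\leq C\omega^2M\Theta^{2j}.$$
Taking the geometric mean with \eqref{eq:tail}, we get $|\Y_j|\leq C\omega M\Theta^{-j}$. By Step 2, $\omega M\leq5|\Ff\setminus\A|$. Summing over $j$ yields
$$|\A\setminus\Ff|\leq\frac C\Theta\,|\Ff\setminus\A|.$$
On the other hand $|\Ff\setminus\A|\leq|\A\setminus\Ff|$, because $|\Ff|\leq|\A|$. Hence $\A=\Ff$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Diametric Theorem]\label{thm:main}
For every $n\geq1$ there is a constant $Q_0(n)$ with the following property. Let $m\geq n$ and $q^m\geq Q_0(n)$, let $\ell\geq1$, and let $0\leq D<n\ell$. Then every $D$-anticode $\A\subseteq(\F_q^{m\times n})^\ell$ satisfies
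$$|\A|\leq M(D)=\max_{0\leq r\leq D/2}F(u[D-2r],r).$$
Equality holds if and only if $\A$ is a thickened anticode of a type $(u,r)$ with $|u|+2r=D$ and $F(u,r)=M(D)$. In that case either $r=0$, or at most one entry of $u$ differs from $0$ and $n$.
\end{theorem}

\begin{proof}
The case $D=0$ is trivial. The formula for $M(D)$ and the last assertion follow from Lemma~\ref{lem:concentrate} and Lemma~\ref{lem:growth}.1. Let $D\geq1$ and $|\A|\geq M(D)$. By Lemma~\ref{lem:compress} and Proposition~\ref{prop:model}, $\A^{(\ell)}=\{x:f(x)\leq r\}$ for a frame with $B=\emptyset$, $|u|+2r=D$ and $N_0\geq5r$. In particular $|\A|=F(u,r)=M(D)$.

It remains to undo the compression. We show by descending induction on $i$ that there are flats $A_h$ of rank $u_h$, for $h>i$, such that $\A^{(i)}$ is the set of all elements of level at most $r$. Here the level of block $h$ is $\rho_{u_h}$ for $h\leq i$ and $\rho_{A_h}$ for $h>i$.

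Assume this for some $i\geq1$ and let $a=u_i$. For a choice $y$ of the blocks other than the $i$th, let $f(y)$ be its level. Then $|S_y|=b(a,r-f(y))$ if $f(y)\leq r$, and $S_y$ is empty otherwise.

Let $y$ and $y'$ have level at most $r$. We construct a choice $z$ of level $r$ that is far from both. Since $N_0\geq5r$, there are $r$ blocks in $G_0\setminus\{i\}$ in which both $y$ and $y'$ have level zero. In these blocks, let $z$ have level one. In each other block $h<i$, choose $z_h\in Z_{u_h}$. In each other block $h>i$, choose $z_h\in A_h$ at distance $u_h+\rho_{A_h}(y_h)$ from $y_h$ and at distance $u_h+\rho_{A_h}(y'_h)$ from $y'_h$. This is possible because $4\epsilon<1$.

By Lemma~\ref{lem:kappa}, the distance between $y$ and $z$ is at least $|u|-a+f(y)+r$. The same holds for $y'$. Since $\A^{(i-1)}$ is a $D$-anticode,
$$\md(S_y,S_z)\leq a+r-f(y),\qquad \md(S_{y'},S_z)\leq a+r-f(y').$$
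If $f(y)=f(y')=r$, then Proposition~\ref{prop:pairs}.3 shows that $S_y=S_z=S_{y'}$ is a flat of rank $a$. So all the sets $S_y$ with $f(y)=r$ are equal to one flat $A_i$.

For general $y$, the inequality above and \eqref{eq:flat} give $S_y\subseteq\{X:\rho_{A_i}(X)\leq r-f(y)\}$. The two sets have the same size, so they are equal. This completes the induction, and the case $i=0$ is the statement.
\end{proof}

\begin{example}
Let $D=3<n\ell$ and let $q^m\geq Q_0(n)$. The largest size of a $3$-anticode is
$$\max\left\{Q^3,\ Q+Q(Q-1)\,\frac{(\ell-1)(q^n-1)+q^{n-1}-1}{q-1}\right\}.$$
When the second number is the larger one, every largest anticode is a union of $Q$ balls of radius one whose centers form a flat of rank one in a single block.
\end{example}

\begin{remark}
Some hypothesis on $q^m$ is needed for the classification. The even-weight code in $\F_2^3$ is a largest $2$-anticode, and it is not a thickened anticode. We do not know whether the inequality $|\A|\leq M(D)$ holds for all $q$, $m$ and $n$. For $n=1$ it does, by \cite{AK98}. We have not tried to optimize $Q_0(n)$.
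\end{remark}

\section{The Code--Anticode Bound}\label{sec:codes}

Let $\mathcal C\subseteq\MM$ have minimum distance $d$ and let $\A$ be a $(d-1)$-anticode. The translates of $\A$ by the codewords are disjoint, so $|\mathcal C||\A|\leq|\MM|$, see \cite{BGR22}. Theorem~\ref{thm:main} identifies the best bound that can be obtained in this way.

\begin{corollary}
Let $q^m\geq Q_0(n)$ and $1\leq d\leq n\ell$. The strongest Code--Anticode Bound for minimum distance $d$ is
$$|\mathcal C|\leq\min_{0\leq r\leq(d-1)/2}\frac{Q^{n\ell}}{F(u[d-1-2r],r)}.$$
\end{corollary}

The term $r=0$ is the Singleton Bound. For odd $d$, the last term is the Sphere-Packing Bound. We conclude with the growth rate of the largest anticodes, and compare it with the size $Q^D$ of an optimal linear anticode.

\begin{corollary}
Let $q^m\geq Q_0(n)$ and $0<\delta<n$. Let $A_\ell$ be the largest size of a $\lfloor\delta\ell\rfloor$-anticode in $(\F_q^{m\times n})^\ell$. Then
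$$\lim_{\ell\to\infty}A_\ell^{1/\ell}=\min_{0<z\leq1}z^{-\delta}\max\{P_n(z^2),(Qz)^n\}>Q^\delta.$$
\end{corollary}

\begin{proof}
Let $\alpha$ be the proportion of entries of $u[D-2r]$ that are equal to $n$. By Theorem~\ref{thm:main} and Cram\'er's theorem for the sum of the ranks in the other blocks, $\frac1\ell\log A_\ell$ tends to
$$\max_{0\leq\alpha\leq1}\ \inf_{0<z\leq1}\Big(\alpha n\log(Qz)+(1-\alpha)\log P_n(z^2)-\delta\log z\Big).$$
The values $\alpha>\delta/n$ do not contribute, since for them the infimum is $-\infty$. The expression is affine in $\alpha$ and convex in $\log z$, so we may exchange the maximum and the infimum. This gives the formula.

The minimum is attained, because the function tends to infinity as $z\to0$. For $z\leq1/Q$ we have $z^{-\delta}P_n(z^2)>Q^\delta$, and for $z>1/Q$ we have $z^{-\delta}(Qz)^n>Q^\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA94} R.~Ahlswede and I.~Alth\"ofer. The asymptotic behavior of diameters in the average. \emph{J. Combin. Theory Ser. B}, 61:167--177, 1994.

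\bibitem{AK98} R.~Ahlswede and L.~H. Khachatrian. The diametric theorem in Hamming spaces---optimal anticodes. \emph{Adv. in Appl. Math.}, 20:429--449, 1998.

\bibitem{BGR22} E.~Byrne, H.~Gluesing-Luerssen, and A.~Ravagnani. Anticodes in the sum-rank metric. \emph{Linear Algebra Appl.}, 643:80--98, 2022.

\bibitem{CM06} A.~Cafure and G.~Matera. Improved explicit estimates on the number of solutions of equations over a finite field. \emph{Finite Fields Appl.}, 12:155--185, 2006.

\bibitem{CGL22} E.~Camps Moreno, E.~Gorla, C.~Landolina, E.~Lorenzo Garc\'ia, U.~Mart\'inez-Pe\~nas, and F.~Salizzoni. Optimal anticodes, MSRD codes, and generalized weights in the sum-rank metric. \emph{IEEE Trans. Inform. Theory}, 68:3806--3822, 2022.

\bibitem{Del78} P.~Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

\bibitem{EH88} D.~Eisenbud and J.~Harris. Vector spaces of matrices of low rank. \emph{Adv. Math.}, 70:135--155, 1988.

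\bibitem{EKL19} D.~Ellis, N.~Keller, and N.~Lifshitz. Stability versions of Erd\H{o}s--Ko--Rado type theorems via isoperimetry. \emph{J. Eur. Math. Soc.}, 21:3857--3902, 2019.

\bibitem{Fan26} X.~Fan. The support-distribution conditions for MSRD codes reduce to a single inequality. arXiv:2610.39655, 2026.

\bibitem{FT99} P.~Frankl and N.~Tokushige. The Erd\H{o}s--Ko--Rado theorem for integer sequences. \emph{Combinatorica}, 19:55--63, 1999.

\bibitem{Hei83} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.}, 24:239--277, 1983.

\bibitem{Hua87} T.~Huang. An analogue of the Erd\H{o}s--Ko--Rado theorem for the distance-regular graphs of bilinear forms. \emph{Discrete Math.}, 64:191--198, 1987.

\bibitem{KB80} R.~Kaas and J.~M. Buhrman. Mean, median and mode in binomial distributions. \emph{Statist. Neerlandica}, 34:13--18, 1980.

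\bibitem{KKLS26} N.~Keller, A.~Kupavskii, N.~Lifshitz, and O.~Sheinfeld. A complete intersection theorem for large permutation groups. arXiv:2607.00318, 2026.

\bibitem{Kle66} D.~J. Kleitman. On a combinatorial conjecture of Erd\H{o}s. \emph{J. Combin. Theory}, 1:209--214, 1966.

\bibitem{KZ24} A.~Kupavskii and D.~Zakharov. Spread approximations for forbidden intersections problems. \emph{Adv. Math.}, 445:109653, 2024.

\bibitem{MP18} U.~Mart\'inez-Pe\~nas. Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring. \emph{J. Algebra}, 504:587--612, 2018.

\bibitem{Mar86} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory}, 32:445--446, 1986.

\bibitem{Mes85} R.~Meshulam. On the maximal rank in a subspace of matrices. \emph{Quart. J. Math. Oxford}, 36:225--229, 1985.

\bibitem{Tan06} H.~Tanaka. Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs. \emph{J. Combin. Theory Ser. A}, 113:903--910, 2006.

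\bibitem{Wit75} H.~S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 28:100--113, 1975.

\end{thebibliography}

\end{document}
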